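\documentclass{amsart}
\usepackage{amsmath, amsthm, amssymb}
\usepackage[colorlinks,citecolor=blue,linkcolor=red]{hyperref}
\usepackage[margin=1.3in]{geometry}

\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\PMap}{PMap}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Comm}{Comm}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\PML}{PML}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathcal A}
\newcommand{\DD}{\mathcal D}
\newcommand{\E}{\mathcal E}
\newcommand{\HH}{\mathcal H}
\newcommand{\bsum}{\mathbin{\natural}}
\newcommand{\define}[1]{\emph{#1}}

\begin{document}

\title[Normal subgroups of big mapping class groups]{Isomorphisms between normal subgroups of big mapping class groups}
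\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that every non-discrete normal subgroup of the mapping class group of an orientable infinite-type surface determines the surface. Any isomorphism onto a normal subgroup of another such group is induced by a homeomorphism, and this remains true for finite-index subgroups. As a consequence we prove McLeay's conjecture that all nontrivial normal subgroups are geometric exactly when the surface has no nondisplaceable subsurface of finite type. The main tool is a rigidity theorem for posets of subsurfaces that avoid a given end.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Our surfaces are connected and orientable and have empty boundary. A surface has \define{infinite type} when its fundamental group is not finitely generated. We write $\Map(S)$ for the extended mapping class group of $S$, with the quotient of the compact-open topology. The subgroups $\Map^+(S)$ and $\PMap(S)$ consist of the classes that preserve orientation and that fix every end, respectively. The \define{abstract commensurator} $\Comm(G)$ of a group $G$ consists of the isomorphisms between its finite-index subgroups, up to agreement on a finite-index subgroup. A normal subgroup $N$ of $\Map(S)$ is \define{geometric} if the natural maps
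\[\Map(S)\to\Aut(N)\to\Comm(N)\]
are isomorphisms.

For all but a few finite-type surfaces, $\Map(S)$ is itself geometric by work of Ivanov \cite{Ivanov97} and Korkmaz \cite{Korkmaz}. Brendle and Margalit \cite{BM19}, and McLeay \cite{McLeay19} in the punctured case, extended this to normal subgroups that contain an element of sufficiently small support. Some hypothesis is needed, since Dahmani, Guirardel, and Osin \cite{DGO} constructed free normal subgroups.

For infinite-type surfaces, Bavard, Dowdall, and Rafi \cite{BDR}, extending work of Patel and Vlamis \cite{PV}, proved that every isomorphism between finite-index subgroups of $\Map$ or $\PMap$ is induced by a homeomorphism. Commensurations of the Torelli group were then computed in \cite{Torelli}. McLeay \cite{McLeay} showed that $\Aut(N)\cong\Map(S)$ for \emph{every} nontrivial normal subgroup $N$ when $S$ is the sphere minus a Cantor set. He conjectured that this holds precisely when every finite-type subsurface of $S$ is \define{displaceable}, that is, can be moved off itself by a homeomorphism \cite{MR}. Horbez, Qing, and Rafi \cite{HQR} showed that the condition is necessary. To our knowledge, its sufficiency was known only for McLeay's example. Our main result applies to all infinite-type surfaces and places no bound on the size of supports.

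\begin{theorem}
\label{thm:main}
Let $S$ and $S'$ be infinite-type surfaces. Let $N\le\Map(S)$ and $N'\le\Map(S')$ be subgroups that are normalized by all Dehn twists, and let $G\le N$ and $G'\le N'$ have finite index. If $N$ is not discrete, then for every isomorphism $\Phi\colon G\to G'$ there is a homeomorphism $h\colon S\to S'$, unique up to isotopy, with $\Phi(g)=hgh^{-1}$ for all $g\in G$.
\end{theorem}

The main theorem of \cite{BDR} is the case in which $N$ and $N'$ are full or pure mapping class groups. More generally, $N$ may be any uncountable normal subgroup of $\Map(S)$ or $\PMap(S)$, because $\Map(S)$ is second countable. It may also be any term of the lower central series of the Torelli group, the group generated by the $n$th powers of all Dehn twists, or any subgroup, normal or not, that contains the compactly supported classes.

\begin{corollary}
\label{cor:aut}
Let $S$ be an infinite-type surface.
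\begin{enumerate}\renewcommand{\theenumi}{\roman{enumi}}
\item\label{aut-normalizer} If $N\le\Map(S)$ is non-discrete and normalized by all Dehn twists, then $\Aut(N)$ and $\Comm(N)$ are the normalizer and the commensurator of $N$ in $\Map(S)$.
\item\label{aut-distinct} A non-discrete normal subgroup of $\Map(S)$ is geometric, and it is isomorphic to no other normal subgroup of $\Map(S)$.
\item\label{aut-countable} A normal subgroup of $\Map(S)$ that is not geometric is countable, and all of its elements have finite support.
\end{enumerate}
\end{corollary}

Theorem~\ref{thm:main} also settles McLeay's conjecture.

\begin{corollary}
\label{cor:mcleay}
For an infinite-type surface $S$ the following are equivalent.
\begin{enumerate}\renewcommand{\theenumi}{\roman{enumi}}
\item\label{mc-displace} Every finite-type subsurface of $S$ is displaceable.
\item\label{mc-discrete} No nontrivial normal subgroup of $\Map(S)$ is discrete.
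\item\label{mc-geometric} Every nontrivial normal subgroup of $\Map(S)$ is geometric.
\item\label{mc-aut} The map $\Map(S)\to\Aut(N)$ is an isomorphism for every nontrivial normal subgroup $N$.
\end{enumerate}
\end{corollary}

So whenever $\Map(S)$ has a nontrivial discrete normal subgroup, it has one for which the conclusion of Theorem~\ref{thm:main} fails. We do not determine which individual discrete normal subgroups are geometric.

Following the scheme of Ivanov \cite{Ivanov97}, the proof has an algebraic part and a combinatorial part. Since $G$ need not contain any power of a Dehn twist, we work with subsurfaces instead of curves. A \define{half} is one side of a multicurve that divides $S$ into two connected parts; these are the sides of the dividing sets of Brendle and Margalit \cite{BM19}. In \S\ref{sec:algebra} we use centralizers, as do \cite{BM19,McLeay}, to show that $\Phi$ acts on those halves for which both sides support elements of $G$.

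For the combinatorial part, fix an end $e$ of $S$ that is not a puncture. Let $\HH(S,e)$ be the set of halves that do not contain $e$, ordered by inclusion. Call a subset $P\subset\HH(S,e)$ \define{admissible} if it is nonempty, upward closed, and invariant under Dehn twists.

\begin{theorem}
\label{thm:poset}
Let $S$ and $S'$ be infinite-type surfaces, and let $P\subset\HH(S,e)$ and $P'\subset\HH(S',e')$ be admissible. Then every order isomorphism $P\to P'$ is induced by a homeomorphism $S\to S'$.
\end{theorem}

The idea of encoding a small curve by a configuration of larger subsurfaces comes from the sharing pairs of Brendle and Margalit \cite{BM04,BM19}. Their arguments use several disjoint regions, whereas the members of $P$ may all be forced to contain, say, a given puncture or all of the genus. We therefore find curves inside intervals of $P$, and we use twisting numbers to recognize when two intervals produce the same curve. Two rounds of this procedure recover all separating curves.

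\section{Preliminaries}
\label{sec:prelims}

Let $S$ have infinite type. A \define{curve} is an isotopy class of simple closed curves that bound neither a disk nor a once-punctured disk, and a \define{multicurve} is a finite set of disjoint curves. We give $S$ a complete hyperbolic metric assembled from geodesic pairs of pants, and we realize curves as geodesics. A \define{domain} is a component $U$ of the complement of a possibly empty multicurve, and $\partial U$ is the multicurve forming its frontier. A subsurface that is described topologically is tacitly replaced by the domain isotopic to it; this respects inclusion and disjointness.

A curve lies \define{in} $U$ if it is contained in the open set $U$, and it \define{meets} $U$ if it intersects $U$. Two multicurves \define{cross} if their geometric intersection number $i(\cdot,\cdot)$ is positive. A domain crosses a curve if its boundary does.

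Write $T_a$ for the Dehn twist about $a$. Let $\Gamma_U$ be the group generated by the twists about curves in $U$, and let $\Fix(U)\le\Map(S)$ be the group fixing each curve in $U$. The groups $\Fix(Y)$ with $Y$ of finite type form a basis of open neighborhoods of the identity; see \cite{AV}. Note that $\Fix(U)$ centralizes $\Gamma_U$. Indeed, if $a$ and $b$ are crossing curves in $U$, then a class that fixes $a$, $b$, and $T_a(b)$ must preserve orientation. As in \cite{BDR}, a mapping class has \define{finite support} if it fixes every curve disjoint from some finite-type domain.

We use three known rigidity results.

\begin{theorem}
\label{thm:known}\
\begin{enumerate}
\item\label{known-alexander} \textup{\cite{HMV19}} A mapping class of an infinite-type surface that fixes every curve is trivial.
\item\label{known-curves} \textup{\cite{BDR,HMV18}} Every isomorphism between the curve complexes of two infinite-type surfaces is induced by a homeomorphism.
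\item\label{known-separating} \textup{\cite[Theorem~1.2]{Kida}, \cite{BM04,Korkmaz}} If $Y$ has finite type and $\chi(Y)\le-4$, then every automorphism of the complex of separating curves of $Y$ is induced by a homeomorphism.
\end{enumerate}
\end{theorem}

For multicurves $A$ and $B$ that cross a curve $a$, let $d_a(A,B)$ be the diameter of the union of their annular projections to $a$ \cite[\S2.4]{MM}. This quantity satisfies the triangle inequality, it is bounded above in terms of $i(A,B)$, and $d_a(A,T_a^nA)\to\infty$ as $|n|\to\infty$. We apply $d_a$ to domains by taking their boundaries. A family of domains \define{twists unboundedly} about $a$ if all its members cross $a$ and $d_a$ is unbounded on it. In that case,
\begin{equation}
\label{eq:twist}
\text{a curve having bounded intersection with the family does not cross $a$.}
\end{equation}

\begin{lemma}
\label{lem:fill}
Let $U$ be a domain and $\A$ a nonempty $\Gamma_U$-invariant set of curves in $U$.
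\begin{enumerate}
\item\label{fill-cross} Any finitely many curves that meet $U$ are crossed by a single member of $\A$. Hence $U$ is the smallest domain containing $\A$.
\item\label{fill-fill} Every sufficiently large finite-type domain $Y\subset U$ is filled by two members of $\A$.
\item\label{fill-fix} A mapping class of $U$ that fixes each member of $\A$ fixes each curve in $U$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $Y\subset U$ be a finite-type domain that contains some $a\in\A$ and meets the given curves. Let $f\in\Gamma_Y$ be pseudo-Anosov on $Y$. For large $n$, the curve $f^n(a)$ crosses the given curves and fills $Y$ together with $a$. If a domain $V$ contains $\A$, it follows that $\partial V$ does not meet $U$, so $U\subset V$. This proves (\ref{fill-cross}) and (\ref{fill-fill}).

Suppose that $g$ fixes $\A$ pointwise and $g(c)\ne c$. Choose $a\in\A$ crossing $c$, so that $a$ also crosses $g(c)$. Choose a curve $b$ that is fixed by $T_c$ and crosses $g(c)$. We have $T_c^n(a)=g(T_c^n(a))=T_{g(c)}^{\pm n}(a)$. The first of these has constant intersection with $b$ and the last does not, a contradiction.
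\end{proof}

The \define{crossing graph} of a set of curves has an edge for each crossing pair. A component is \define{nontrivial} if it has more than one vertex. The \define{complementary domains} of a finite set $A$ of curves are the non-annular components of the complement of the subsurface that $A$ fills. Write $\A_U$ for the set of members of $\A$ that lie in $U$. The following is a variant of \cite[Lemma~3.1]{BDR}.

\begin{lemma}
\label{lem:link}
Let $\A$ be a $\Gamma_S$-invariant set of curves and let $A$ be a finite set of curves. The nontrivial components of the crossing graph of
$\{a\in\A\mid a\text{ crosses no member of }A\}$
are the nonempty sets $\A_U$, where $U$ is a complementary domain of $A$.
\end{lemma}

\begin{proof}
A curve crossing no member of $A$ either lies in a complementary domain or is a boundary curve of the subsurface filled by $A$. In the second case it is an isolated vertex. Curves in different complementary domains do not cross. Each nonempty $\A_U$ is connected and nontrivial by Lemma~\ref{lem:fill}(\ref{fill-cross}).
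\end{proof}

\begin{definition}
\label{def:half}
A domain $x$ is a \define{half} if $x^c=S\setminus\overline x$ is a domain with the same boundary. Given an end $e$ that is not a puncture, $\HH(S,e)$ is the set of halves that do not have $e$ as an end. A \define{piece} is a member of $\HH(S,e)$ with connected boundary.
\end{definition}

A connected subsurface with compact boundary and connected complement is isotopic to a half, provided that neither side is a disk, a once-punctured disk, or an annulus.

\begin{lemma}
\label{lem:halves}\
\begin{enumerate}
\item\label{halves-pair} Let $U$ and $V$ be disjoint domains such that $U$ is a component of $S\setminus\partial V$ and $V$ is a component of $S\setminus\partial U$. Then $U$ is a half and $V=U^c$.
\item\label{halves-meet} If $y,z\in\HH(S,e)$ contain a half $x$, then the component of $y\cap z$ that contains $x$ is isotopic to a member of $\HH(S,e)$.
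\end{enumerate}
\end{lemma}

\begin{proof}
In (\ref{halves-pair}) we have $\partial U=\partial V$, so $\overline U\cup\overline V$ is open and closed. In (\ref{halves-meet}), the set $y^c\cup z^c$ is connected because both terms contain a neighborhood of $e$. Every component of $y\cap z$ abuts this set, so each component has connected complement.
\end{proof}

The complements of pieces form a neighborhood basis of $e$, and every neighborhood of $e$ contains infinitely many disjoint pieces. Each separating curve bounds exactly one piece. Two pieces are nested or disjoint exactly when their boundaries do not cross.

If disjoint pieces $X$ and $Y$ are joined by an arc $\sigma$, their \define{sum} $X\bsum_\sigma Y$ is the piece given by a regular neighborhood of $X\cup\sigma\cup Y$. We often omit $\sigma$. A piece that is a sum of two pieces is a \define{double}.

For pieces $E\subsetneq D$, a \define{tether} of $E$ in $D$ is an arc in $\overline D\setminus E$ from $\partial E$ to $\partial D$, up to isotopy with sliding endpoints. Given disjoint pieces $E_1,\dots,E_k\subsetneq D$ with tethers $\rho_j$ such that the sets $E_j\cup\rho_j$ are disjoint, we write
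\[D-(E_1,\rho_1)-\dots-(E_k,\rho_k)\]
for the complement in $D$ of a regular neighborhood of $\partial D\cup\bigcup_j(E_j\cup\rho_j)$. Subtracting $X\bsum Y$ is the same as subtracting $X$ and $Y$ along two parallel tethers.

\begin{lemma}
\label{lem:tethers}
Let $P\subset\HH(S,e)$ be admissible.
\begin{enumerate}
\item\label{tethers-independent} Whether $D-(E_1,\rho_1)-\dots-(E_k,\rho_k)$ belongs to $P$ does not depend on the tethers. It belongs to $P$ if $D$ contains a member of $P$ that is disjoint from every $E_j$.
\item\label{tethers-connected} Any two tethers of $E$ in $D$ are joined by a finite sequence of tethers in which consecutive terms are disjoint.
\end{enumerate}
\end{lemma}

\begin{proof}
Apply the change of coordinates principle \cite[\S1.3]{Primer} in a compact subsurface of $\overline D\setminus\bigcup E_j$ that contains $\partial D$, every $\partial E_j$, and two given systems of tethers. It shows that the two results differ by a product of Dehn twists. If $x\in P$ lies in $D$ and misses every $E_j$, then the tethers can be chosen in the connected surface $x^c$, and the result contains $x$. This proves (\ref{tethers-independent}).

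If tethers $\rho$ and $\rho_1$ intersect, follow $\rho$ from $E$ until it first hits $\rho_1$, and then follow $\rho_1$ to $\partial D$. The new tether can be pushed off $\rho_1$, and it meets $\rho$ fewer times than $\rho_1$ does. Induction gives (\ref{tethers-connected}).
\end{proof}

\section{Isomorphisms of posets of halves}
\label{sec:poset}

This section is devoted to Theorem~\ref{thm:poset}. Fix an isomorphism $\psi\colon P\to P'$ of admissible sets and write $x'=\psi(x)$. We use $\le$ for inclusion of halves and $T_E$ for the twist about the boundary of a piece $E$. Everything that we prove for $\psi$ applies equally to $\psi^{-1}$.

\begin{lemma}
\label{lem:pieces}
A half $x\in P$ is a piece if and only if $x'$ is a piece.
\end{lemma}

\begin{proof}
For $x<y<v$, call $z\in[x,v]$ a \define{complement} of $y$ if $x$ is the only element of $[x,v]$ below both $y$ and $z$, and $v$ is the only element above both. We show that $x$ fails to be a piece exactly when there are $x<y<v$ for which $y$ has a unique complement.

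Suppose that $\partial x$ contains distinct curves $c_1,c_2$. Choose disjoint pieces $F_1,F_2$ in $x^c$ and attach each $F_j$ to $x$ along an arc from $c_j$, the two arcs being disjoint. This gives a half $v$ for which $v\setminus x$ has two components $M_1,M_2$, where $M_j$ is bounded by $c_j$ and one curve of $\partial v$. A half in $[x,v]$ is specified by choosing its intersections with $M_1$ and $M_2$ independently. Thus $x\cup M_2$ is the only complement of $y=x\cup M_1$.

Now let $x$ be a piece and let $z$ be a complement of $y$ in $[x,v]$. Then $z\ne x$, so the separating curve $\partial x$ lies in both $y$ and $z$. If $\partial y$ and $\partial z$ did not cross, the component of $y\cap z$ containing $x$ would be a half strictly larger than $x$, by Lemma~\ref{lem:halves}(\ref{halves-meet}). So $z$ crosses a curve $c$ of $\partial y$. Since $T_c$ fixes $x$, $y$, and $v$, the halves $T_c^n(z)$ are infinitely many complements of $y$.
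\end{proof}

\begin{definition}
\label{def:triad}
A \define{triad} is a triple of pieces $\alpha=(u,E,D)$ with $u\in P$ and $D=u\bsum E$. In the pair of pants bounded by $\partial u$, $\partial E$, and $\partial D$, the arc $\sigma$ from $\partial E$ to $\partial u$ is the \define{inner seam} and the arc $\rho$ from $\partial E$ to $\partial D$ is the \define{outer seam}. Writing $\zeta$ for the remaining seam, we set
\[
I(\alpha)=\{x\mid u<x<D,\ i(\partial x,\zeta)=1\}
=\{x\mid u<x<D,\ i(\partial x,\partial E)=2\}.
\]
\end{definition}

Thus $D=u\bsum_\sigma E$ and $u=D-(E,\rho)$. Fix pieces $u<D$ in $P$. If they cobound a once-punctured annulus, there is no half strictly between them and no triad $(u,E,D)$. Otherwise $\alpha\mapsto\zeta$ is a bijection from the triads $(u,E,D)$ to the tethers of $u$ in $D$.

Each $x\in I(\alpha)$ splits $E$ into an \define{inner part} $Y=E\cap x$ and an \define{outer part} $X=E\cap x^c$. Both parts are connected, neither is a disk, and each meets $\partial E$ in one arc. Up to isotopy,
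\begin{equation}
\label{eq:split}
x\text{ is a neighborhood of }u\cup\sigma\cup Y,
\qquad
x^c\text{ is a neighborhood of }D^c\cup\rho\cup X.
\end{equation}
Conversely, any such splitting of $E$, placed so that $\sigma$ ends on $Y$ and $\rho$ ends on $X$, gives a member of $I(\alpha)$. This member is a piece exactly when $X$ and $Y$ are separated by a single arc. Such a splitting exists unless $E$ is a one-holed torus, and a one-holed torus can be split into two annuli. Hence $I(\alpha)$ is never empty, and it contains no piece exactly when $E$ is a one-holed torus. Note also that $I(\alpha)$ is $T_E$-invariant.

\begin{lemma}
\label{lem:triads}
For each triad $\alpha=(u,E,D)$ there is a unique triad $\alpha'=(u',E'_\alpha,D')$ with $\psi(I(\alpha))=I(\alpha')$. The map $\alpha\mapsto\alpha'$ is a bijection between the triads of $P$ and of $P'$.
\end{lemma}

\begin{proof}
Fix pieces $u<D$ in $P$ with some half strictly between them. For $z\in P$ with $u\le z\not\le D$, define
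\[
J(z)=\left\{x\ \middle|\
\begin{array}{l}
u<x<D,\text{ and for some }c\ge x,z\text{ the half $x$ is}\\
\text{maximal among the common lower bounds of $c$ and $D$}
\end{array}\right\}.
\]
We claim that $\alpha\mapsto I(\alpha)$ is a bijection from the triads $(u,E,D)$ to the maximal members of the family $\{J(z)\}$. This family is defined by the order alone, so the claim and Lemma~\ref{lem:pieces} prove the lemma. The claim follows from three observations.

\emph{The sets $I(\alpha)$ are pairwise incomparable.} If $\alpha=(u,E,D)$ and $\beta=(u,F,D)$ are distinct, then $\partial E$ crosses $\partial F$. For $x\in I(\alpha)$, the intersection of $T_E^n(\partial x)$ with $\partial F$ tends to infinity. So $I(\alpha)\not\subset I(\beta)$.

\emph{Each $J(z)$ lies in some $I(\alpha)$.} Since $z$ is connected, contains $\overline u$, and meets $D^c$, it contains a tether $\zeta$ of $u$ in $D$. Let $x\in J(z)$, let $c$ be as in the definition, and let $K$ be the component of $c\cap D$ containing $x$. By Lemma~\ref{lem:halves}(\ref{halves-meet}) and maximality, $K$ is isotopic to $x$. It is therefore the union of $x$ with collars of its boundary curves. The arc $\zeta$ lies in $\overline K\setminus u$, so it can be homotoped to cross $\partial x$ only once. Hence $x\in I(\alpha)$, where $\alpha$ is the triad of $\zeta$.

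\emph{Each $I(\alpha)$ lies in some $J(z)$.} Choose a piece $F\subset D^c$ and extend the seam $\zeta$ of $\alpha$ through $D^c$ to $F$. Let $z=u\bsum F$, summed along this arc. Given $x\in I(\alpha)$, let $c\ge x,z$ be a neighborhood of the union of $x$, the arc, and $F$. Then $\partial c$ meets $\partial D$ in two points. The four complementary regions are a copy of $x$, a region containing $F$, a neighborhood of $e$, and the result of cutting $D\setminus x$ along a subarc of $\zeta$. None is a disk, since $x\ne D$. So $\partial c$ and $\partial D$ are in minimal position, $c\cap D$ is isotopic to $x$, and $x\in J(z)$.
\end{proof}

Our main task is to show that $E'_\alpha$ depends only on $E$. The following lemma lets us compare two candidates.

\begin{lemma}
\label{lem:capture}
Let $E$ be a piece and $\beta=(v,F,D)$ a triad. If a subset of $I(\beta)$ twists unboundedly about $\partial E$, then $E\subset F$.
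\end{lemma}

\begin{proof}
By \eqref{eq:twist}, the curve $\partial E$ crosses none of $\partial v$, $\partial F$, and $\partial D$. It crosses a member of $I(\beta)$, so it lies in $\overline F$.
\end{proof}

Let $\alpha=(u,E,D)$ and $\beta=(u_1,E,D_1)$ be triads with the same middle piece. We write $\alpha\preceq\beta$ if the inner seam $\sigma$ of $\alpha$ and the outer seam $\rho_1$ of $\beta$ can be realized with $u\cup\sigma$ disjoint from $D_1^c\cup\rho_1$. This implies $u\le u_1$ and $D\le D_1$.

\begin{lemma}
\label{lem:slide}
If $\alpha\preceq\beta$, then $E'_\alpha=E'_\beta$.
\end{lemma}

\begin{proof}
Take a splitting of $E$ in which $\sigma$ ends on the inner part and $\rho_1$ ends on the outer part. By \eqref{eq:split} it determines $x\in I(\alpha)$ and $y\in I(\beta)$ with
\[x\le y,\qquad D\not\le y,\qquad x\not\le u_1.\]
Every member of $I(\alpha)$ occurs as $x$ in such a pair, and every member of $I(\beta)$ occurs as $y$. The same three relations hold after applying $\psi$.

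In each pair, $y'$ crosses $\partial E'_\alpha$. Otherwise it would contain $x'\cup E'_\alpha$, which is isotopic to $D'$. Consequently $d_{\partial E'_\alpha}(x',y')$ is uniformly bounded. Letting $x'$ range over a $T_{E'_\alpha}$-orbit, we obtain a subset of $I(\beta')$ that twists unboundedly about $\partial E'_\alpha$. Lemma~\ref{lem:capture} gives $E'_\alpha\subset E'_\beta$.

Likewise, $x'$ crosses $\partial E'_\beta$ in each pair. Otherwise, as it contains $u'\subset u_1'$, it would lie in $y'\setminus E'_\beta$, which is isotopic to $u_1'$. Letting $y'$ range over a $T_{E'_\beta}$-orbit gives $E'_\beta\subset E'_\alpha$.
\end{proof}

Call $x\in I(\alpha)$ \define{balanced} if it is a piece and neither of its parts $X,Y$ is a once-punctured disk. The parts are then pieces and $E=X\bsum Y$. Balanced elements exist exactly when $E$ is a double.

\begin{lemma}
\label{lem:orbits}
Let $\alpha=(u,E,D)$ be a triad and let $x\in I(\alpha)$ be balanced. Then $x'\in I(\alpha')$ is balanced, and $\psi$ maps the $T_E$-orbit of $x$ onto the $T_{E'_\alpha}$-orbit of $x'$.
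\end{lemma}

\begin{proof}
Let $x\in I(\alpha)$ be any piece, with inner part $Y$ and outer part $X$. Cutting $\zeta$ where it crosses $\partial x$ shows that
\begin{equation}
\label{eq:restrict}
\{y\in I(\alpha)\mid y<x\}=I(u,Y,x),
\qquad
\{y\in I(\alpha)\mid y>x\}=I(x,X,D),
\end{equation}
except that the set on the left is empty when the corresponding part is a once-punctured disk. So $\psi$ preserves balanced elements. Moreover, when $x$ is balanced, the middle pieces of $(u,Y,x)'$ and $(x,X,D)'$ are the inner and outer parts of $x'$.

Now let $x$ be balanced, and consider the four-holed sphere bounded by $\partial u$, $\partial D$, $\partial X$, and $\partial Y$. Its curves that cross $\partial E$ twice bound pieces $x_k\in I(\alpha)$, $k\in\Z$. We index them so that $x_0=x$, $T_E(x_k)=x_{k+2}$, and $i(\partial x_k,\partial x_{k+1})=2$; in the usual coordinates, $\partial E$ has slope $\infty$ and $\partial x_k$ has slope $k$. The inner part of $x_k$ is $Y$ for even $k$ and $X$ for odd $k$. Thus the $T_E$-orbit of $x$ consists of exactly those balanced elements that have the same inner and outer parts as $x$.

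Arcs of slopes $k$ and $k\pm1$ that join distinct boundary curves are disjoint. Therefore
\[
(u,Y,x_k)\preceq(x_{k\pm1},Y,D)\quad(k\text{ even}),
\qquad
(u,X,x_k)\preceq(x_{k\pm1},X,D)\quad(k\text{ odd}).
\]
By Lemma~\ref{lem:slide}, the middle pieces of $(u,Y,x_k)'$ and of $(x_k,X,D)'$ do not depend on the even integer $k$. So all $x_k'$ with $k$ even have the same inner and outer parts, and they lie in one $T_{E'_\alpha}$-orbit. The same argument for $\psi^{-1}$ shows that they exhaust it.
\end{proof}

Once a single orbit is matched, twisting can be followed to halves outside the interval $[u,D]$.

\begin{lemma}
\label{lem:paths}
Let $\alpha=(u,E,D)$ be a triad. Let $z_0,\dots,z_k\in P$ all cross $\partial E$, with $z_0\in I(\alpha)$ balanced and with consecutive terms comparable. Then the family $\{\psi(T_E^nz_k)\}_{n\in\Z}$ twists unboundedly about $\partial E'_\alpha$.
\end{lemma}

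\begin{proof}
Put $a=\partial E$ and $a'=\partial E'_\alpha$. An \define{$a$-path} is a finite sequence in $P$ that starts in the $T_a$-orbit of $z_0$, whose terms all cross $a$, and whose consecutive terms are comparable. Define $a'$-paths in $P'$ in the same way, starting in the $T_{a'}$-orbit of $z_0'$. We show by induction on $m$ that $\psi$ is a bijection between $a$-paths and $a'$-paths of length $m$. The case $m=0$ is Lemma~\ref{lem:orbits}.

Let $w_0,\dots,w_m$ be an $a$-path, and suppose that $w_m'$ does not cross $a'$. Then $T_{a'}$ fixes $w_m'$. So for every $n$, the sequence $T_{a'}^nw_0',\dots,T_{a'}^nw_{m-1}'$ is an $a'$-path whose last term is comparable with $w_m'$. By induction these pull back to $a$-paths of length $m-1$ whose last terms are comparable with $w_m$. Their first terms are infinitely many members of the $T_a$-orbit of $z_0$, and all are within bounded $d_a$-distance of $w_m$. This is impossible, so $w_m'$ crosses $a'$. By symmetry the induction is complete.

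In particular, each $\psi(T_a^nz_k)$ crosses $a'$ and is within bounded $d_{a'}$-distance of $\psi(T_a^nz_0)$. The latter halves form a $T_{a'}$-orbit.
\end{proof}

Say that $P$ is \define{ample} if every neighborhood of $e$ contains a piece belonging to $P$.

\begin{proposition}
\label{prop:pieces}
Let $\E$ be the set of doubles that are disjoint from some member of $P$, and define $\E'$ likewise. Alternatively, if $P$ and $P'$ are both ample, let $\E$ and $\E'$ be the sets of all pieces. In either case there is a bijection $E\mapsto E'$ from $\E$ to $\E'$ such that
\begin{enumerate}
\item\label{pieces-link} $x\in P$ is disjoint from $E$ if and only if $x'$ is disjoint from $E'$;
\item\label{pieces-order} the bijection and its inverse preserve inclusion and disjointness;
\item\label{pieces-torus} $E$ is a one-holed torus if and only if $E'$ is.
\end{enumerate}
\end{proposition}

\begin{proof}
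If $x\in P$ is disjoint from a piece $E$, then a tether of $E$ that misses $x$, in a large piece $D$, gives a triad $(u,E,D)$ with $x\le u$. So every $E\in\E$ is the middle piece of a triad. We first show that $E'_\alpha$ is the same for all such triads $\alpha$.

Extending the outer seam of $\alpha$ to the boundary of a larger piece gives a triad $\beta$ with $\alpha\preceq\beta$. By Lemma~\ref{lem:slide}, it therefore suffices to compare triads $\alpha=(u,E,D)$ and $\beta=(u_1,E,D)$ with the same $D$. By Lemma~\ref{lem:tethers} we may assume that their outer seams $\rho$ and $\rho_1$ are disjoint and not isotopic.

Suppose first that $P$ is ample. Choose a piece $z\in P$ in $D^c$ and a piece $D_1$ containing $D\cup z$. Extend $\rho$ and $\rho_1$ to disjoint tethers of $E$ in $D_1$ that miss $z$. Every component of $D_1\setminus(\overline E\cup\overline z\cup\rho\cup\rho_1)$ abuts $\partial E$, so some arc $\sigma$ in $D_1$ joins $E$ to $z$ and misses both tethers. The triad $(z,E,z\bsum_\sigma E)$ is $\preceq$ both extended triads. Lemma~\ref{lem:slide} gives $E'_\alpha=E'_\beta$.

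Suppose instead that $E=X\bsum Y$ is a double. Extend $\rho$ to $X$ and $\rho_1$ to $Y$ by disjoint arcs in the pair of pants $E\setminus(X\cup Y)$. Set
\[x=D-(X,\rho),\qquad y=D-(Y,\rho_1),\qquad w=D-(X,\rho)-(Y,\rho_1).\]
Then $x\in I(\alpha)$ and $y\in I(\beta)$ are balanced, and $x\ge w\le y$. The piece $u$ is also obtained from $D$ by subtracting $X$ and $Y$, so $w\in P$ by Lemma~\ref{lem:tethers}(\ref{tethers-independent}). As drawn, $\partial w$ meets $\partial E$ in four points. A bigon between them would be a disk component of $D\setminus(\overline E\cup\rho\cup\rho_1)$, which would make the original tethers isotopic. Hence $w$ crosses $\partial E$. By Lemma~\ref{lem:paths}, applied to $x,w,y$, the halves $\psi(T_E^ny)\in I(\beta')$ twist unboundedly about $\partial E'_\alpha$. Lemma~\ref{lem:capture} gives $E'_\alpha\subset E'_\beta$, and symmetry gives equality.

We may now set $E'=E'_\alpha$. It belongs to $\E'$ by Lemma~\ref{lem:orbits}, and $\psi^{-1}$ provides the inverse map. Property (\ref{pieces-link}) follows from the first sentence of this proof. Property (\ref{pieces-torus}) holds because $E$ is a one-holed torus exactly when $I(\alpha)$ contains no piece.

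For inclusion, note that the boundary curves of the members of $P$ disjoint from $E_2$ form a nonempty $\Gamma_{E_2^c}$-invariant set of curves in $E_2^c$. By Lemma~\ref{lem:fill}(\ref{fill-cross}), we have $E_1\subset E_2$ exactly when every member of $P$ disjoint from $E_2$ is disjoint from $E_1$. So (\ref{pieces-link}) implies that inclusion is preserved.

Finally, let $E_1,E_2\in\E$ be disjoint, and choose $x_j\in P$ disjoint from $E_j$. Take a piece $F$ disjoint from $E_1$, $E_2$, $x_1$, and $x_2$, and form a sum $E=E_2\bsum F$ disjoint from $E_1$. Choose a piece $D$ containing all of these, and choose tethers $\rho$ of $E$ and $\rho_1$ of $E_1$ in $D$ with $E\cup\rho$ disjoint from $E_1\cup\rho_1$. We arrange that some further piece in $D$ misses $E\cup\rho\cup E_1\cup\rho_1$. By Lemma~\ref{lem:tethers}(\ref{tethers-independent}), subtracting $F$ and either $E_j$ from $D$ leaves a member of $P$. Thus $\alpha=(D-(E,\rho),E,D)$ is a triad and $E\in\E$. After extending $\rho$ to $F$ inside $E\setminus E_2$, we also obtain members of $P$
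\[x=D-(F,\rho),\qquad v=D-(E_1,\rho_1),\qquad w=D-(F,\rho)-(E_1,\rho_1).\]
Here $x\in I(\alpha)$ is balanced and $w\le x,v$. The piece $w$ contains $E_2$, misses $F$, and is not contained in $E$, so it crosses $\partial E$. Since $E\subset v$, we have $T_E^nw\le v$ for all $n$. By Lemma~\ref{lem:paths}, $v'$ contains a family that twists unboundedly about $\partial E'$. So $\partial E'$ meets $v'$, and by \eqref{eq:twist} it does not cross $\partial v'$. Therefore $E_2'\subset E'\subset v'$. By (\ref{pieces-link}), $v'$ is disjoint from $E_1'$. This proves (\ref{pieces-order}).
\end{proof}

The first case of Proposition~\ref{prop:pieces} allows us to pass to ample posets, where the second case applies.

\begin{lemma}
\label{lem:extend}
Let $\E$ be the set of doubles disjoint from some member of $P$, and let $Q\subset\HH(S,e)$ consist of the halves that properly contain a member of $\E$. Define $\E'$ and $Q'$ likewise. Then $Q$ and $Q'$ are admissible and ample, and there is an isomorphism $\varphi\colon Q\to Q'$ such that, for $E\in\E$ and $x\in Q$,
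\[E\subsetneq x\iff E'\subsetneq\varphi(x).\]
\end{lemma}

\begin{proof}
The set $\E$ is $\Gamma_S$-invariant and contains every double sufficiently near $e$. So $Q$ is admissible and ample, and likewise $Q'$. Let $\A$ and $\A'$ be the sets of boundary curves of members of $\E$ and $\E'$. Proposition~\ref{prop:pieces} identifies their crossing graphs.

Let $x\in Q$, so that $\A_x$ and $\A_{x^c}$ are nonempty. By Lemma~\ref{lem:fill}(\ref{fill-fill}), each of $x$ and $x^c$ is a complementary domain of a pair of curves of $\A$ lying on the other side. By Lemma~\ref{lem:link}, there are domains $U,V\subset S'$ such that $\A_x$ and $\A_{x^c}$ correspond to $\A'_U$ and $\A'_V$. No curve of $\A'_U$ crosses a curve of $\A'_V$, so $U$ and $V$ are disjoint by Lemma~\ref{lem:fill}(\ref{fill-cross}).

Let $\widehat U$ be the component of $S'\setminus\partial V$ that contains $U$. The set $\A'_{\widehat U}$ has connected crossing graph, contains $\A'_U$, and crosses nothing in $\A'_V$. Its preimage is thus a connected set of curves that contains $\A_x$ and does not meet $x^c$, so it equals $\A_x$. Hence $\widehat U=U$ by Lemma~\ref{lem:fill}(\ref{fill-cross}). The same argument applies to $V$, and Lemma~\ref{lem:halves}(\ref{halves-pair}) shows that $U$ is a half.

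Choose $D\in P$ containing $x$. No member of $\E$ with boundary in $x$ is disjoint from $D$. By Proposition~\ref{prop:pieces}(\ref{pieces-link}), no member of $\E'$ with boundary in $U$ is disjoint from $D'$. So $e'$ is not an end of $U$, and we may set $\varphi(x)=U\in Q'$. By symmetry $\varphi$ is a bijection. It is an isomorphism because $x\le y$ is equivalent to $\A_x\subset\A_y$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:poset}]
Apply the ample case of Proposition~\ref{prop:pieces} to $\varphi$. This gives a bijection $E\mapsto E^*$ between all pieces of $S$ and all pieces of $S'$. Equivalently, it gives an isomorphism $a\mapsto a^*$ between the complexes of separating curves, and this isomorphism preserves the boundaries of one-holed tori.

We realize it by an exhaustion, as in \cite[\S3]{BDR}. Choose finite-type domains $Y_n$ that exhaust $S$, with $\overline{Y_n}\subset Y_{n+1}$, with $\chi(Y_n)\le-4$, and with all boundary curves separating. By Lemma~\ref{lem:link}, the separating curves in $Y_n$ correspond to those in some component $Y_n^*$ of $S'\setminus(\partial Y_n)^*$. A curve in either domain separates the domain exactly when it separates the ambient surface.

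In a hyperbolic surface $Y$ of finite type, the largest number of disjoint separating curves is $-\chi(Y)-1$. In an infinite-type surface there is no such bound. So $Y_n^*$ has finite type and $\chi(Y_n^*)=\chi(Y_n)$. Counting disjoint one-holed tori shows that the genera also agree. Thus $Y_n\cong Y_n^*$, and Theorem~\ref{thm:known}(\ref{known-separating}) provides a homeomorphism $h_n\colon Y_n\to Y_n^*$ that induces $a\mapsto a^*$.

The map $h_{n+1}$ takes $Y_n$ to $Y_n^*$, and by Lemma~\ref{lem:fill}(\ref{fill-fix}) it agrees with $h_n$ on all curves in $Y_n$. Every separating curve of $S'$ lies in some $Y_n^*$, so every curve of $S'$ does, by Lemma~\ref{lem:fill}(\ref{fill-fill}). The maps $h_n$ therefore define an isomorphism of curve complexes. By Theorem~\ref{thm:known}(\ref{known-curves}) there is a homeomorphism $h\colon S\to S'$ with $h(E)=E^*$ for every piece $E$.

It remains to see that $h$ induces $\psi$. For $x\in Q$, the halves $h(x)$ and $\varphi(x)$ are disjoint from the same pieces, by Proposition~\ref{prop:pieces}(\ref{pieces-link}). Lemma~\ref{lem:fill}(\ref{fill-cross}), applied to their complements, shows that they are equal. By Lemma~\ref{lem:extend}, for $E\in\E$ the pieces $h(E)$ and $E'$ are then properly contained in the same pieces. Any piece $F$ is isotopic to the intersection of two sums $F\bsum F_1$ and $F\bsum F_2$, so $h(E)=E'$. Finally, for $x\in P$ the halves $h(x)$ and $\psi(x)$ are disjoint from the same members of $\E'$. As before, they are equal.
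\end{proof}

\section{Algebraic characterization of halves}
\label{sec:algebra}

In this section $S$ has infinite type, $N\le\Map(S)$ is a nontrivial subgroup normalized by all Dehn twists, and $G\le N$ has finite index. We do not yet assume that $N$ is non-discrete.

\begin{definition}
\label{def:active}
For a domain $U$, set $G_U=G\cap\Gamma_U$. We call $U$ \define{active} if $G_U$ moves some curve in $U$.
\end{definition}

Any domain that contains an active domain is active. Let $Y$ be a finite-type domain containing a curve. A group of mapping classes preserving $Y$ is \define{full} on $Y$ if the attracting laminations of its elements that are pseudo-Anosov on $Y$ are dense in $\PML(Y)$. The group $\Gamma_Y$ is full on $Y$, since its image in $\Map(Y)$ has finite index, and fullness passes to finite-index subgroups. The next fact is standard; compare \cite{MP}.

\begin{lemma}
\label{lem:full}
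If $B\le\Map(Y)$ moves a curve and is normalized by a full group $A\le\Map(Y)$, then $B$ is full.
\end{lemma}

\begin{proof}
If $B$ were finite, it would commute with a finite-index subgroup of $A$. It would then fix a dense subset of $\PML(Y)$, and hence every curve. So $B$ is an infinite normal subgroup of the irreducible group $AB$, and therefore contains a pseudo-Anosov element \cite[Chapter~7]{Ivanov92}. The closure of the set of attracting laminations of $B$ is $A$-invariant and has at least two points. By north--south dynamics it contains every attracting lamination of $A$.
\end{proof}

\begin{lemma}
\label{lem:active}\
\begin{enumerate}
\item\label{active-full} If $Y$ is an active domain of finite type, then $G_Y$ is full on $Y$.
\item\label{active-invariant} Dehn twists take active domains to active domains.
\item\label{active-move} If $g\in N$ moves a curve $c$ in a domain $U$, and $g(c)$ does not cross $\partial U$, then $U$ is active. In particular, $S$ is active.
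\end{enumerate}
\end{lemma}

\begin{proof}
For $Y$ of finite type, $N\cap\Gamma_Y$ is normal in $\Gamma_Y$. If it moves a curve in $Y$, then it is full by Lemma~\ref{lem:full}, and so is its finite-index subgroup $G_Y$. This proves (\ref{active-full}). It also shows that a domain $U$ is active exactly when $N\cap\Gamma_U$ moves a curve in $U$, which gives (\ref{active-invariant}).

For (\ref{active-move}), observe that if $a\ne b$ are curves in $U$, then $T_b^{\pm1}T_a^{-1}$ moves a curve in $U$, namely any curve that is fixed by $T_a$ and crosses $b$. The commutator $k=[g,T_c]=T_{g(c)}^{\pm1}T_c^{-1}$ lies in $N$ and preserves $U$. Whether or not $g(c)$ lies in $U$, it moves some curve $d$ in $U$. Then $[k,T_d]=T_{k(d)}T_d^{-1}$ lies in $N\cap\Gamma_U$ and moves a curve in $U$. The last assertion follows from Theorem~\ref{thm:known}(\ref{known-alexander}).
\end{proof}

\begin{lemma}
\label{lem:centralizer}
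Let $U$ be active. Let $B\le G_U$ be a subgroup that moves a curve in $U$ and is normalized by a finite-index subgroup of $G_U$.
\begin{enumerate}
\item\label{cent-orbit} $B$ contains a nonabelian free group, and every curve meeting $U$ has infinite $B$-orbit.
\item\label{cent-fix} If $g\in\Map(S)$ preserves $U$, and its action on the curves in $U$ commutes with that of $B$, then $g\in\Fix(U)$. The centralizer of $B$ in $\Map(S)$ is $\Fix(U)$.
\item\label{cent-finite} For every sufficiently large finite-type domain $Y\subset U$, the group $\Fix(Y)$ is the centralizer in $\Map(S)$ of a finite subset of $B$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemmas~\ref{lem:full} and \ref{lem:active}(\ref{active-full}), the group $B_Y=B\cap\Gamma_Y$ is full on every sufficiently large finite-type domain $Y\subset U$. This gives (\ref{cent-orbit}).

Let $g$ be as in (\ref{cent-fix}), let $c$ be a curve in $U$, and take $Y$ to contain $c$ and $g(c)$. If $f\in B_Y$ is pseudo-Anosov on $Y$, then $f^n(c)$ and $g(f^n(c))=f^n(g(c))$ both converge projectively to its attracting lamination. So $g$ fixes a dense subset of $\PML(Y)$, and hence $g(c)=c$. An element centralizing $B$ preserves the set of curves with infinite $B$-orbit. These are exactly the curves that meet $U$, so the element preserves $U$ and lies in $\Fix(U)$. Conversely, $\Fix(U)$ centralizes $\Gamma_U$.

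For (\ref{cent-finite}), choose two elements of $B_Y$ that are independent pseudo-Anosov classes on $Y$. Their common centralizer preserves $Y$ and acts on it through a finite group, so it contains $\Fix(Y)$ with finite index. By (\ref{cent-fix}), the centralizer of $B_Y$ is $\Fix(Y)$. Finitely many further elements of $B_Y$ therefore cut the centralizer down to $\Fix(Y)$.
\end{proof}

For the rest of the section, let $S'$, $N'$, and $G'$ satisfy the same hypotheses, and let $\Phi\colon G\to G'$ be an isomorphism. In \cite{BDR}, finite support is detected by countability of conjugacy classes. Since $G$ may be countable, we use the topology instead.

\begin{proposition}
\label{prop:support}
The isomorphism $\Phi$ is a homeomorphism. Every element of $G$ whose centralizer in $G$ is open has finite support. Consequently, every element of $\Phi(G_S)$ has finite support.
\end{proposition}

\begin{proof}
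The subgroups $G_S$ and $\Phi^{-1}(G'_{S'})$ are nontrivial and normal in $G$. They do not commute, since the centralizer of $G_S$ is $\Fix(S)=1$. Their intersection $H$ is therefore a nontrivial normal subgroup. Every element of $H\le\Gamma_S$ has open centralizer. By Lemma~\ref{lem:centralizer}(\ref{cent-finite}), the centralizers in $G$ of finite subsets of $H$ form a neighborhood basis of the identity. The same holds for $\Phi(H)\le G'_{S'}$ in $G'$, so $\Phi$ is a homeomorphism.

Suppose that $f\in G$ commutes with $G\cap\Fix(Y)$, where $Y$ has finite type. Let $c$ be a curve disjoint from the closures of $Y$ and $f^{-1}(Y)$, and let $U$ be the component of $S\setminus\overline Y$ that contains it. If $f(c)\ne c$, then $U$ is active by Lemma~\ref{lem:active}(\ref{active-move}). But $f$ commutes with $G_U\le\Fix(Y)$, so $f\in\Fix(U)$ by Lemma~\ref{lem:centralizer}(\ref{cent-fix}), a contradiction. Hence $f$ has finite support. The last assertion follows by applying this to $G'$.
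\end{proof}

Let $\DD$ be the set of halves $x$ of $S$ for which both $x$ and $x^c$ are active, and define $\DD'$ likewise. For $x,y\in\DD$ we have
\begin{equation}
\label{eq:order}
x\subset y\iff G\cap\Fix(y)\le G\cap\Fix(x).
\end{equation}
Indeed, the right side implies that $G_{y^c}$ fixes every curve in $x$. By Lemma~\ref{lem:centralizer}(\ref{cent-orbit}) no such curve meets $y^c$, so $x\subset y$.

\begin{proposition}
\label{prop:halves}
There is a unique bijection $x\mapsto x'$ from $\DD$ to $\DD'$ satisfying
\[\Phi(G\cap\Fix(x))=G'\cap\Fix(x').\]
It is an order isomorphism, it commutes with taking complements, and $(gx)'=\Phi(g)x'$ for all $g\in G$.
\end{proposition}

\begin{proof}
Fix $x\in\DD$. Choose an active finite-type domain $Y\subset x^c$ with $\partial x\subset\partial Y$, and choose $f\in G_Y$ that is pseudo-Anosov on $Y$. By Proposition~\ref{prop:support}, $\Phi(f)$ has finite support. It thus has a canonical reduction multicurve $\mu$, which is preserved by its centralizer; see \cite{BLM} and \cite[Lemma~2.6]{BDR}. After replacing $f$ by a power, we may assume that $\Phi(f)$ preserves each component of $S'\setminus\mu$, and that each component is either an \define{identity component}, on which $\Phi(f)$ is trivial, or a finite-type domain on which $\Phi(f)$ is pseudo-Anosov.

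Let $C$ be the centralizer of $f$ in $G$. It preserves $Y$, and
\[G_x\le G\cap\Fix(x^c)\le C.\]
Choose a finite-index subgroup $C_0\le C$ such that $C_0$ preserves $x$ and $\Phi(C_0)$ preserves each component of $S'\setminus\mu$. Then $A=G_x\cap C_0$ is normal in $C_0$ and has finite index in $G_x$.

We claim that $\Phi(A)$ moves a curve in some identity component $U$. On each pseudo-Anosov component it centralizes a pseudo-Anosov class, so it acts through a virtually cyclic group. If the claim failed, it would act on each identity component through a finite group, by the Alexander method. The kernel of its action on all components consists of multitwists about $\mu$. So $A$ would be virtually solvable, contrary to Lemma~\ref{lem:centralizer}(\ref{cent-orbit}).

The domain $U$ is active by Lemma~\ref{lem:active}(\ref{active-move}). Since $G'_U$ commutes with $\Phi(f)$, the group $A'=G'_U\cap\Phi(C_0)$ has finite index in $G'_U$. Both $\Phi(A)$ and $A'$ are normal in $\Phi(C_0)$, and hence so is
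\[B'=\Phi(A)\cap A'\supset[\Phi(A),A'].\]
By Lemma~\ref{lem:centralizer}(\ref{cent-fix}) applied to $A'$, this commutator subgroup moves a curve in $U$. So Lemma~\ref{lem:centralizer} applies to $B'\le G'_U$. It also applies to $B=\Phi^{-1}(B')\le G_x$. Indeed, $B$ is normalized by $A$, and it moves a curve in $x$ because it is nonabelian while $\Gamma_x\cap\Fix(x)$ is abelian. Comparing the centralizers of $B$ and $B'$ gives
\[\Phi(G\cap\Fix(x))=G'\cap\Fix(U).\]
In the same way we obtain an active domain $V$ with $\Phi(G\cap\Fix(x^c))=G'\cap\Fix(V)$.

We have $B'\le\Phi(G_x)\le\Fix(V)$. By Lemma~\ref{lem:centralizer}(\ref{cent-orbit}) no curve in $V$ meets $U$, so $U$ and $V$ are disjoint. Let $\widehat U$ be the component of $S'\setminus\partial V$ that contains $U$. It is active, and
\[G'_{\widehat U}\le G'\cap\Fix(V)\le\Phi(C).\]
Thus $G'_{\widehat U}$ preserves $\mu$. By Lemma~\ref{lem:centralizer}(\ref{cent-orbit}), $\mu$ does not meet $\widehat U$, so $\widehat U=U$. The same argument applies to $V$. Lemma~\ref{lem:halves}(\ref{halves-pair}) now shows that $U\in\DD'$ and $V=U^c$.

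Set $x'=U$. Uniqueness and preservation of order follow from \eqref{eq:order}. The inverse map comes from $\Phi^{-1}$, and equivariance follows from uniqueness.
\end{proof}

\section{Isomorphisms between normal subgroups}
\label{sec:proofs}

We now combine the two preceding sections.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The group $N$ is infinite, so $N'$ is nontrivial and \S\ref{sec:algebra} applies. Exhaust $S$ by finite-type domains $Y_n$ with $\overline{Y_n}\subset Y_{n+1}$ and $\chi(Y_n)\le-4$, whose boundary curves are separating and whose complementary components have infinite type.

Since $N$ is not discrete, it contains a nontrivial $g\in\Fix(Y_{n+1})$. This element preserves each component of $S\setminus\overline{Y_n}$. If it fixed every curve in these components, the Alexander method would make it a multitwist about $\partial Y_n$. It would then be trivial, as it fixes every curve in $Y_{n+1}$. So by Lemma~\ref{lem:active}(\ref{active-move}), some component of $S\setminus\overline{Y_n}$ is active. By K\"onig's lemma, we may choose active components $W_n$ with $W_1\supset W_2\supset\cdots$. They form a neighborhood basis of an end $e$ that is not a puncture. Every domain having $e$ as an end is active, so
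\[P=\{x\in\DD\mid e\text{ is not an end of }x\}\]
is the set of all active members of $\HH(S,e)$. It is admissible by Lemma~\ref{lem:active}. After discarding finitely many terms, we have $W_n\in\DD$ for all $n$.

Let $x\mapsto x'$ be the bijection of Proposition~\ref{prop:halves}. The halves $W_n'$ form a strictly decreasing sequence, so each has infinite type. By compactness they have a common end $e'$ that is not a puncture. If $e$ is an end of $x\in\DD$, then $x$ contains some $W_n$, so $e'$ is an end of $x'$. Applying this to complements as well, we see that $P$ is mapped isomorphically onto
\[P'=\{x'\in\DD'\mid e'\text{ is not an end of }x'\}.\]

We check that $P'$ is admissible. Each boundary curve of a member of $\DD'$ is disjoint from $W_n'$ for large $n$. These curves form a nonempty $\Gamma_{S'}$-invariant set. By Lemma~\ref{lem:fill}(\ref{fill-fill}), $W_n'$ is eventually disjoint from any given finite-type domain. So the active domains $W_n'$ form a neighborhood basis of $e'$, and $P'$ is the set of all active members of $\HH(S',e')$.

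Theorem~\ref{thm:poset} now gives a homeomorphism $h\colon S\to S'$ with $h(x)=x'$ for all $x\in P$. For $g\in G$, put
\[k_g=g^{-1}h^{-1}\Phi(g)h.\]
If $g\in G_S$, then $g$ preserves $P$, and equivariance shows that $k_g$ fixes every member of $P$. The boundaries of the pieces in $P$ form a nonempty $\Gamma_S$-invariant set of curves. So $k_g=1$, by Lemma~\ref{lem:fill}(\ref{fill-fix}) and Theorem~\ref{thm:known}(\ref{known-alexander}). For arbitrary $g\in G$ and $f\in G_S$, we then have
\[\Phi(g)\,hfh^{-1}\,\Phi(g)^{-1}=\Phi(gfg^{-1})=hgfg^{-1}h^{-1}.\]
Thus $k_g$ centralizes $G_S$, and $k_g=1$ by Lemma~\ref{lem:centralizer}(\ref{cent-fix}). The triviality of this centralizer also shows that $h$ is unique up to isotopy.
\end{proof}

\begin{remark}
\label{rem:powers}
Apart from non-discreteness, the proof uses the hypotheses on $N$ and $G$ only through Lemma~\ref{lem:active}. That lemma also holds when $N=G$ is any group containing a nonzero power of each Dehn twist. In that case every domain containing a curve is active, and $G_Y$ is full because $T_c^n(\lambda)\to c$ for every filling lamination $\lambda$. So in Theorem~\ref{thm:main}, either or both of $G$ and $G'$ may be replaced by such a group.
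\end{remark}

\begin{proof}[Proof of Corollary~\ref{cor:aut}]
By Theorem~\ref{thm:main}, every isomorphism between finite-index subgroups of $N$ is conjugation by a unique element of $\Map(S)$. This gives (\ref{aut-normalizer}) and the first half of (\ref{aut-distinct}). A normal subgroup isomorphic to $N$ is conjugate to $N$, and so equals $N$ when $N$ is normal. For (\ref{aut-countable}), a normal subgroup that is not geometric is discrete by (\ref{aut-distinct}). It is therefore countable, and all of its centralizers are open, so Proposition~\ref{prop:support} applies.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:mcleay}]
Assume (\ref{mc-displace}) and let $N$ be a nontrivial normal subgroup. As in \cite{HQR}, a commutator with a Dehn twist gives a nontrivial element $f\in N\cap\Gamma_S$. Let $Y$ be any finite-type domain with $f\in\Gamma_Y$, and let $g$ displace $Y$. Then $gfg^{-1}$ is a nontrivial element of $N\cap\Fix(Y)$. This proves (\ref{mc-discrete}). Corollary~\ref{cor:aut} shows that (\ref{mc-discrete}) implies (\ref{mc-geometric}), which clearly implies (\ref{mc-aut}).

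The remaining implication is due to Horbez, Qing, and Rafi; we give the details for the extended group. If (\ref{mc-displace}) fails, then $\Map^+(S)$ has a nontrivial free normal subgroup $F_0$ \cite[Theorem~3]{HQR}. Let $r$ reverse orientation, and set
\[F=F_0\cap rF_0r^{-1}\cap\Gamma_S.\]
By Lemma~\ref{lem:centralizer}(\ref{cent-fix}), two nontrivial normal subgroups of $\Map^+(S)$ never commute, so they intersect nontrivially. Hence $F$ is a nontrivial free normal subgroup of $\Map(S)$. It has infinite rank, since it fixes no curve while every finitely generated subgroup of $\Gamma_S$ does.

By Lemma~\ref{lem:centralizer}(\ref{cent-finite}), some finite subset of $F$ has centralizer $\Fix(Y)$, where $Y$ has finite type and $\chi(Y)\le-4$. Choose a free basis of $F$, and consider the automorphism that inverts one basis element not involved in this subset and fixes the others. If (\ref{mc-aut}) held, this automorphism would be induced by some $g\in\Fix(Y)$ of order two. Any curve lies in a $g$-invariant finite-type domain containing $Y$. On that domain $g$ is realized by a hyperbolic isometry, which is the identity on $Y$ and therefore everywhere. So $g$ fixes every curve and is trivial, a contradiction.
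\end{proof}

\end{document}
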